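# Toponogov globalisation for Lorentzian pre-length spaces without global hyperbolicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beran, Harvey, Napper and Rott proved that a local lower bound on timelike curvature is global in every connected, globally hyperbolic, regular Lorentzian length space with a time function. We remove all compactness assumptions. In a strongly causal, regular Lorentzian pre-length space, a local bound is global if and only if, below the model diameter, the time separation is continuous and is realised by curves. For the four-point condition, the existence of realisers can be replaced by order completeness. We also show that the triangle inequality for angles, hitherto an extra hypothesis, follows from triangle comparison.

## 1. Introduction

Let $(X,d,\ll,\le,\tau)$ be a Lorentzian pre-length space in the sense of Kunzinger and Sämann [KS], always assumed chronological. Fix $K\in\mathbb R$. Put $D_K=\pi/\sqrt{-K}$ if $K<0$ and $D_K=\infty$ otherwise.

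The space $X$ has curvature bounded below by $K$ if it is covered by comparison neighbourhoods (recalled in §2). The bound is *global* if $X$ itself is one. For angle comparison and triangle comparison, a comparison neighbourhood $U$ must by definition satisfy:

* **(C)** The set $\{\tau<D_K\}\cap(U\times U)$ is open, and $\tau$ is continuous on it.
* **(R)** Any $x,y\in U$ with $0<\tau(x,y)<D_K$ are joined by a distance realiser in $U$.

For four-point comparison only (C) is required.

### Previous results

Harris [Har] proved a globalisation theorem for smooth spacetimes. The best synthetic result known to me is the following.

**Theorem** (Beran–Harvey–Napper–Rott [BHNR, Theorem 3.6]). *Let $X$ be a connected, globally hyperbolic, regular Lorentzian length space with a time function. If $X$ has curvature bounded below by $K$ in the sense of angle comparison, then the bound is global.*

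They note that only causal diamonds with $\tau<D_K$ need to be compact, and that a time function exists if $X$ is second countable. Their theorem transfers to triangle comparison if one also assumes a triangle inequality for angles, (A2) below. More recently, Beran, Harvey and Sämann [BHS] showed that regularity follows from triangle comparison in locally distinguishing spaces.

Compactness is used throughout the proof in [BHNR]. Metric geometry needs none: globalisation holds for complete length spaces [BGP] and for geodesic spaces that need not be complete [Pet]. Citing these two results, [BHNR, §4.3] asks whether the Lorentzian theorem holds under milder assumptions, and suggests using the four-point condition.

### New results

We prove Lorentzian counterparts of both metric theorems.

**Theorem A.** *Let $X$ be a strongly causal, regular Lorentzian pre-length space with curvature bounded below by $K$ in the sense of angle, triangle or four-point comparison. The following are equivalent:*

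1. *(C) and (R) hold for $U=X$;*
2. *the bound is global in the sense of angle comparison;*
3. *the bound is global in the sense of triangle comparison.*

*In this case the bound is also global in the sense of four-point comparison.*

So the two trivially necessary conditions are sufficient. A globally hyperbolic Lorentzian length space is strongly causal and satisfies (1) [KS, Theorems 3.26, 3.28, 3.30]. Theorem A therefore contains the theorem of [BHNR]. It needs no global hyperbolicity, local compactness, time function, localisability or closedness of the causal relation.

Call $X$ *order complete* if every sequence $x_1\ll x_2\ll\cdots$ contained in some $I^-(z)$ converges, and the same holds with time reversed. This is a two-sided chronological version of the forward completeness of [B+].

**Theorem B.** *Let $X$ be a strongly causal, order complete Lorentzian length space satisfying (C). If $X$ has curvature bounded below by $K$ in the sense of four-point comparison, then the bound is global.*

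*Instead of a Lorentzian length space, $X$ may be any pre-length space with these two properties:*

* **(I)** *If $0<\tau(x,y)<D_K$, then $\tau(x,y)$ is the supremum of the lengths of causal curves from $x$ to $y$.*
* **(N)** *Every $x$ lies in the closure of $I^+(x)$ and in the closure of $I^-(x)$.*

In the second form, no realisers are assumed to exist, even locally. For smooth spacetimes order completeness is equivalent to global hyperbolicity [Min]. For synthetic spaces it does not even imply local compactness (§7).

**Theorem C.** *An open subset of a regular Lorentzian pre-length space is a comparison neighbourhood for triangle comparison if and only if it is one for angle comparison. In particular, triangle comparison implies (A2).*

The inequality (A2) was previously derived using geodesic prolongation [BS, Theorem 4.5]. It is imposed as a hypothesis in [BKR] and [BHNR].

### Method

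We measure by one number $A$ how badly the Hessian comparison for $\tau$ can fail along a class of geodesics that is stable under perturbation. The local curvature bound gives $A<\infty$. Exchanging the roles of the two ends of a geodesic then gives $A\le A/2$.

Working in thin neighbourhoods of a geodesic is an idea from [Pet]. A second-order approach to the metric theorem appears in [HSW]. The Baire argument in §6 adapts Plaut's construction of geodesics [Pla]; see also [AKP].

## 2. Conventions

All hypotheses are invariant under time reversal, and we use time-reversed statements freely. Write $|xy|=\max\{\tau(x,y),\tau(y,x)\}$. Since $\tau$ is lower semicontinuous, (C) for $X$ says that $\min\{\tau,D_K\}$ is continuous.

A set $V$ is *convex* if $x,y\in V$ and $x\ll z\ll y$ imply $z\in V$. Strong causality means that timelike diamonds form a subbasis of the topology. We use only the consequence that open convex sets form a basis.

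A future-directed *geodesic* is a continuous map $\gamma:[a,b]\to X$ with $0<b-a<D_K$ and $\tau(\gamma(s),\gamma(t))=t-s$ for $s<t$. Its reverse is a past-directed geodesic. Regularity means that realisers between timelike related points are timelike. Under (C), timelike realisers of length less than $D_K$ can be reparametrised as geodesics.

### Model functions

Let $\operatorname{sn}''=K\operatorname{sn}$, $\operatorname{sn}(0)=0$, $\operatorname{sn}'(0)=1$. Put
$$\operatorname{md}(t)=\int_0^t\operatorname{sn},\qquad \operatorname{ct}=\operatorname{sn}'/\operatorname{sn}.$$
Then $\operatorname{sn}'=1+K\operatorname{md}$ and $\operatorname{ct}'=-\operatorname{sn}^{-2}$.

A *model function* is a solution of $g''=1+Kg$. Two model functions that agree at $t_0$ differ by a multiple of $\operatorname{sn}(t-t_0)$. A model function is determined by its values at two points less than $D_K$ apart. The expression
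$$M(a,b,c)=\operatorname{md}(a+b)+(c-1)\operatorname{sn}a\,\operatorname{sn}b$$
is a model function of $a$ and of $b$.

Let $f$ be continuous on a compact interval of length less than $D_K$, and let $g$ be a model function. Choose a positive solution $\psi$ of $\psi''=K\psi$ on this interval. Then $f''\ge1+Kf$ holds in distributions if and only if $(f-g)/\psi$ is a convex function of the variable $\int\psi^{-2}$. Hence $f''\ge 1+Kf$ implies:

* **(O1)** If $f\le g$ at two points, then $f\le g$ between them.
* **(O2)** Suppose $f(t_0)=g(t_0)$. If $f\le g$ at some earlier point, or if $f'_+(t_0)\ge g'(t_0)$, then $f\ge g$ after $t_0$.

Conversely, (O1) for all $g$ implies $f''\ge1+Kf$.

### Comparison conditions

Let $x$ be timelike related to two causally related points $y,z$, with all separations less than $D_K$. The comparison angle is given by the law of cosines
$$\operatorname{md}|yz|=M\big(|xy|,\ \epsilon|xz|,\ \cosh\tilde\angle_x(y,z)\big).\tag{1}$$
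Here $\epsilon=1$ if $x$ lies chronologically between $y$ and $z$, and $\epsilon=-1$ otherwise. The right side is increasing in the *signed* angle $\tilde\angle^S=\epsilon\tilde\angle$.

For timelike curves $\alpha,\beta$ from $x$, the angle $\angle_x(\alpha,\beta)$ is the upper limit of $\tilde\angle_x(\alpha(s),\beta(t))$ as $s,t\to0$ through timelike related pairs. Put $\angle^S=\epsilon\angle$.

The following definitions are from [BKR] and [BHNR]. The set $U$ is open, all configurations lie in $U$, and all separations are less than $D_K$.

**Triangle comparison.** (C) and (R) hold. For points $p,q$ on the sides of a timelike triangle, $\tau(p,q)\le\tau(\bar p,\bar q)$, where $\bar p,\bar q$ are the corresponding points of the model triangle.

**Angle comparison** (for regular $X$). (C) and (R) hold, together with:

* **(A1)** $\angle^S_x(\alpha,\beta)\le\tilde\angle^S_x(y,z)$ for timelike realisers $\alpha,\beta$ from $x$ to causally related points $y,z$.
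* **(A2)** $\angle_x(\alpha,\gamma)\le\angle_x(\alpha,\beta)+\angle_x(\beta,\gamma)$ for timelike curves from $x$, where $\alpha,\gamma$ have one time orientation and $\beta$ has the other.

**Four-point comparison.** (C) holds. For $y\ll x\ll z_1,z_2$ put $a_i=\tau(x,z_i)$ and $\theta_i=\tilde\angle_x(y,z_i)$. Whenever $z_1\le z_2$, one requires
$$\operatorname{md}\tau(z_1,z_2)\ge M\big(a_2,-a_1,\cosh(\theta_1+\theta_2)\big),\tag{2}$$
and likewise with time reversed. By (1), this says $\tilde\angle_x(z_1,z_2)\le\theta_1+\theta_2$. That is the angle form of the four-point condition [BKR, Definition 4.6 and Lemma 4.8].

## 3. Comparison along a geodesic

Say that an open set $U$ satisfying (C) has property **(S)** if the following holds. Let $\gamma$ be a geodesic in $U$, let $x_i=\gamma(t_i)$ with $t_1<t_2<t_3$, and let $p\in U$ satisfy $0<|px_i|<D_K$ for all $i$. Then
$$\operatorname{md}|px_2|\le g(t_2),$$
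where $g$ is the model function with $g(t_i)=\operatorname{md}|px_i|$ for $i=1,3$.

The point $p$ may be in the future of $x_1$ and in the past of $x_3$. By the converse to (O1), property (S) implies:

* **(H)** If $p$ and a geodesic $\gamma$ lie in $U$, and $0<|p\gamma(t)|<D_K$ for all $t$, then $f=\operatorname{md}|p\gamma(\cdot)|$ satisfies $f''\ge1+Kf$.

**Lemma 3.1.** *Four-point comparison neighbourhoods have (S). If $X$ is regular, so do angle and triangle comparison neighbourhoods.*

*Proof.* We may assume that $\gamma$ is future-directed and $x_2\ll p$. The model function
$$g_0(t)=M\big(|px_2|,\,t_2-t,\,\cosh\tilde\angle_{x_2}(x_1,p)\big)$$
equals $\operatorname{md}|px_i|$ at $t_1$ and $t_2$. Since $g-g_0$ is a multiple of $\operatorname{sn}(t-t_1)$, the required inequality is equivalent to $\operatorname{md}|px_3|\ge g_0(t_3)$. By (1), this means
$$\tilde\angle_{x_2}(p,x_3)\le\tilde\angle_{x_2}(x_1,p).\tag{3}$$

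Four-point comparison gives (3), because $\tilde\angle_{x_2}(x_1,x_3)=0$.

In the other two cases, choose realisers $\gamma_-,\gamma_+,\alpha$ in $U$ from $x_2$ to $x_1,x_3,p$. The first two join to form a realiser, so the angle between them is zero. Angle comparison gives
$$\tilde\angle_{x_2}(p,x_3)\le\angle_{x_2}(\alpha,\gamma_+)\le\angle_{x_2}(\alpha,\gamma_-)\le\tilde\angle_{x_2}(x_1,p).$$

For triangle comparison, use a triangle with vertices $x_1,x_3,p$ and side $\gamma_-\cup\gamma_+$. It gives $\operatorname{md}|px_2|\le\operatorname{md}|\bar p\bar x_2|=g(t_2)$. ∎

**Lemma 3.2.** *Let $X$ be regular. If $U$ satisfies (C), (R) and (S), then it satisfies triangle comparison and (A1). Every four-point comparison neighbourhood satisfies (A2).*

*Proof.* Let $\alpha:[0,a]\to U$ and $\beta:[0,b]\to U$ be the sides of a timelike triangle issuing from a vertex $x$, labelled so that $a\le b$. Then every $\alpha(s)$ is timelike related to $\beta(b)$.

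Suppose $s,t>0$ and $\alpha(s),\beta(t)$ are timelike related. Apply (S) with $t_1=0$, first to $\beta$ and $p=\alpha(s)$, then to $\alpha$ and $p=\beta(b)$. By (1),
$$\tilde\angle^S_x(\alpha(s),\beta(t))\le\tilde\angle^S_x(\alpha(s),\beta(b))\le\tilde\angle^S_x(\alpha(a),\beta(b)).$$
By the law of cosines, this is triangle comparison for $\alpha(s)$ and $\beta(t)$. For pairs that are not timelike related there is nothing to prove.

Letting $s,t\to0$ gives (A1) for timelike triangles. If the side opposite $x$ has length zero, shorten $\alpha$ slightly and pass to the limit.

For (A2), four-point comparison gives, for small $s,t$ with $\alpha(s),\gamma(t)$ timelike related,
$$\tilde\angle_x(\alpha(s),\gamma(t))\le\tilde\angle_x(\alpha(s),\beta(s))+\tilde\angle_x(\beta(s),\gamma(t)).$$
Take upper limits. ∎

The next lemma uses (S) to produce timelike relations.

**Lemma 3.3.** *Let $U$ have (S), and let $\sigma:[s_0,s_2]\to U$ be a future-directed geodesic. Let $s_0<s_1<s_2$, and let $z\in U$ satisfy $\sigma(s_1)\ll z\ll\sigma(s_2)$. Let $g$ be the model function with $g(s_i)=\operatorname{md}\tau(\sigma(s_i),z)$ for $i=0,1$. For $s\in[s_1,s_2]$:*

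1. *if $z$ and $\sigma(s)$ are timelike related, then $\operatorname{md}|z\sigma(s)|\ge g(s)$;*
2. *if $g>0$ on $[s_1,s]$, then $\sigma(s)\ll z$;*
3. *if $g>0$ on $[s,s_2]$, then $z\ll\sigma(s)$.*

*Proof.* For part 1, let $s>s_1$, and let $\tilde g$ be the model function that agrees with $\operatorname{md}|z\sigma(\cdot)|$ at $s_0$ and $s$. Then $\tilde g-g$ vanishes at $s_0$ and is nonnegative at $s_1$ by (S). So it is nonnegative at $s$.

For part 2, the set of $u\in[s_1,s]$ with $\sigma(u)\ll z$ is nonempty and open. It is closed by part 1 and (C). Part 3 is proved in the same way. ∎

**Proposition 3.4.** *Suppose that $X$ satisfies (C) and (H), and is covered by open sets with (S). Suppose that for each $x$, the points joined to $x$ by a geodesic are dense in $\{z:0<|xz|<D_K\}$. Then (2) holds for all $y\ll x\ll z_1,z_2$ with $\tau(y,z_i)<D_K$ and $a_1\le a_2$. In particular, $X$ is a four-point comparison neighbourhood.*

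*Proof.* If $a_1=a_2$, the right side of (2) is nonpositive. The configurations with $a_1<a_2$ form an open set on which both sides are continuous, so we may perturb them.

First move $y$ so that it is joined to $x$ by a geodesic. Next move $x$ into the interior of this geodesic. Finally move $z_1$ so that it is joined to $x$. We now have future-directed geodesics
$$\sigma:[-b,\delta_0]\to X,\qquad \alpha:[0,a_1]\to X,$$
with $\sigma(-b)=y$, $\sigma(0)=\alpha(0)=x$ and $\alpha(a_1)=z_1$.

It suffices to prove (2) with arbitrary $\vartheta_i>\theta_i$ in place of $\theta_i$. Put
$$c_i=\cosh\vartheta_i,\qquad c=\cosh(\vartheta_1+\vartheta_2),\qquad \nu=\frac{\sinh(\vartheta_1+\vartheta_2)}{\sinh\vartheta_2}>1.$$
Direct calculation gives
$$\nu^2-2\nu c_1+1=\frac{\sinh^2\vartheta_1}{\sinh^2\vartheta_2}>0,\qquad \sqrt{\nu^2-2\nu c_1+1}-\nu c_2=-c.\tag{4}$$

*Step 1.* By (H) and (O2), $\operatorname{md}\tau(\sigma(u),z_2)\ge M(a_2,-u,c_2)$ for small $u>0$. Hence
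$$\tau(\sigma(u),z_2)\ge a_2-c_2u+o(u).\tag{5}$$

*Step 2.* By (H) and (O1) along $\alpha$, we have $\operatorname{md}\tau(y,\alpha(t))\le M(t,b,c_1)$. Applying them along $\sigma$ then gives, for $t>0$,
$$\operatorname{md}\tau(\sigma(u),\alpha(t))\le M(t,-u,c_1)\qquad(-b\le u\le0),\tag{6}$$
with equality at $u=0$.

For $0<\nu t\le u\le\delta$ we have
$$M(t,-u,c_1)=\tfrac12(u-t)^2\big(1+O(\delta^2)\big)-(c_1-1)tu\big(1+O(\delta^2)\big),$$
and, by (4),
$$\frac{(u-t)^2}{2tu}\ge\frac{(\nu-1)^2}{2\nu}>c_1-1.$$
Fix $\delta$ so small that $M(t,-u,c_1)>0$ in this range and $\sigma([-\delta,\delta])$ lies in an open set with (S).

For small $t$, Lemma 3.3 applies to $z=\alpha(t)$ with $(s_0,s_1,s_2)=(-\delta,0,\delta)$. By (6), its function $g$ satisfies $g(u)\ge M(t,-u,c_1)$ on $[0,\delta]$. Therefore $\alpha(t)\ll\sigma(\nu t)$, and
$$\tau(\alpha(t),\sigma(\nu t))\ge t\sqrt{\nu^2-2\nu c_1+1}+o(t).\tag{7}$$

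*Step 3.* The reverse triangle inequality with (4), (5) and (7) gives
$$\tau(\alpha(t),z_2)\ge a_2-ct+o(t).$$
By (H) and (O2),
$$\operatorname{md}\tau(\alpha(t),z_2)\ge h(t):=M(a_2,-t,c)\tag{8}$$
for as long as $\alpha(t)\ll z_2$.

If $h(a_1)\le0$, there is nothing to prove. Otherwise $h>0$ on $[0,a_1]$, because
$$(h/\operatorname{sn})'(t)=\frac{\operatorname{md}t-\operatorname{md}a_2}{\operatorname{sn}^2t}<0\qquad(0<t<a_2).$$
By (8) and continuity, the relation $\alpha(t)\ll z_2$ then persists up to $t=a_1$. There (8) is the claim. ∎

**Proof of Theorem C.** Either kind of neighbourhood $U$ has (S), by Lemma 3.1. By Lemma 3.2 it satisfies triangle comparison and (A1). Proposition 3.4, applied to the space $U$, gives four-point comparison. This gives (A2). ∎

## 4. Stability of geodesics

In §§4 and 5 we assume that $X$ is strongly causal, satisfies (C), and is covered by open sets with (S).

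A *chart* is an open convex set with (S). Charts form a basis of the topology. A geodesic is *$\rho$-tame* if each of its subarcs of length at most $\rho$ lies in a chart. By compactness of its parameter interval, every geodesic is $\rho$-tame for some $\rho>0$.

**Lemma 4.1.** *Let $\sigma:[a_0,b]\to X$ be a $\rho$-tame future-directed geodesic, and let $a_0<a\le b$. Let $\eta_k$ be future-directed geodesics whose initial points converge to $\sigma(a)$ and whose final points converge to $\sigma(b)$. Then $\eta_k$ is $\rho$-tame for all large $k$.*

*Proof.* If $a=b$, both endpoints eventually lie in one chart, and convexity finishes the proof. So let $a<b$, and parametrise $\eta_k$ on $[a,b_k]$. By (C), $b_k\to b$.

*Pointwise convergence.* We claim that $\eta_k(u)\to\sigma(u)$ for all $u\in[a,b)$. This holds for $u=a$. Put $\delta=\min\{\rho/2,a-a_0\}$. It suffices to show that convergence at $u$ implies convergence at each $v$ with
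$$u<v<w:=\min\{u+\delta,b\}.$$

Let $V$ be a chart containing $\sigma([u-\delta,w])$. Put $s_0=u-\delta$ and $s_1=u-\delta/2$. For large $k$ we have $\sigma(s_1)\ll\eta_k(u)\ll\sigma(w)$. For $t\in[u,v]$ and $i=0,1$,
$$\tau(\sigma(s_i),\eta_k(u))+t-u\ \le\ \tau(\sigma(s_i),\eta_k(t))\ \le\ \tau(\sigma(s_i),\eta_k(b_k))-(b_k-t).$$
Both bounds tend to $t-s_i$, uniformly in $t$.

Let $g_{k,t}$ be the model function with values $\operatorname{md}\tau(\sigma(s_i),\eta_k(t))$ at $s_0$ and $s_1$. Then
$$g_{k,t}(s)\to\operatorname{md}(s-t)\quad\text{uniformly for }s\in[s_0,w],\ t\in[u,v].$$
Fix $0<\varepsilon<\min\{v-u,w-v\}$ and put $\mu=\frac12\operatorname{md}(w-v)$. For large $k$:

* $g_{k,t}(w)\ge\mu$ for all $t\in[u,v]$;
* $g_{k,v}>0$ on $[s_1,v-\varepsilon]\cup[v+\varepsilon,w]$.

The set of $t\in[u,v]$ with $\eta_k(t)\ll\sigma(w)$ is open and contains $u$. For such $t$, convexity gives $\eta_k(t)\in V$, so Lemma 3.3 gives $\operatorname{md}\tau(\eta_k(t),\sigma(w))\ge\mu$. By (C) the set is therefore closed, and so it contains $v$.

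Lemma 3.3 now gives $\sigma(v-\varepsilon)\ll\eta_k(v)\ll\sigma(v+\varepsilon)$ for large $k$. Since $\varepsilon$ is arbitrary and open convex sets form a basis, $\eta_k(v)\to\sigma(v)$.

*Tameness.* Suppose that, along a subsequence, $\eta_k([u_k,v_k])$ lies in no chart although $v_k-u_k\le\rho$. We may assume $u_k\to u$ and $v_k\to v$. Choose a chart $V\supset\sigma([u,v])$.

If $u>a$, choose $u'\in[a,u)$ with $\sigma(u')\in V$. If $u=a$, put $u'=a$. For large $k$ we have $u'\le u_k$ and $\eta_k(u')\in V$. In the same way $\eta_k$ lies in $V$ at some parameter at least $v_k$; if $v=b$, use $b_k$. Convexity gives $\eta_k([u_k,v_k])\subset V$, a contradiction. ∎

## 5. Globalisation

The following weak existence property covers both Theorem A and Theorem B.

**(G)** Let $Z\subset X$ be nonempty and compact, and let $\varphi:Z\to\mathbb R$ be continuous. The open set
$$\Omega=\{p:\ 0<\tau(p,q)<D_K\text{ for all }q\in Z\}$$
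contains a dense set of points $p$ that are joined by a geodesic to some maximum point of $\tau(p,\cdot)-\varphi$ on $Z$. The same holds with time reversed.

**Theorem 5.1.** *Let $X$ be strongly causal, satisfy (C) and (G), and be covered by open sets with (S). Then $X$ is a four-point comparison neighbourhood.*

We assume these hypotheses until the theorem is proved.

### A differential inequality

Let $J$ be smooth and positive on $(0,D_K)$. Call a continuous function $r$ with values in $(0,D_K)$ *$J$-convex* if
$$\varphi''(t)+\frac{J'}{J}(r(t))\,\big(\varphi'(t)^2-1\big)\ge0\tag{9}$$
whenever $\varphi$ is $C^2$ and $r-\varphi$ has a local maximum at an interior point $t$.

Let $m'=J$ and $f=m\circ r$. By the chain rule, $J$-convexity says that every $C^2$ function touching $f$ from above at $t$ has second derivative at least $J'(r(t))$ there. Equivalently, $f$ minus a second antiderivative of the continuous function $J'\circ r$ is convex. That is,
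$$f''\ge J'\circ r\quad\text{in distributions}.\tag{10}$$
For $J=\operatorname{sn}$ and $m=\operatorname{md}$, this is $f''\ge1+Kf$.

**Lemma 5.2.** *Let $r:[0,\ell]\to(0,D_K)$ be $J$-convex, with $r(s)-s$ nondecreasing. Then $r$ is locally Lipschitz on $(0,\ell)$, it has a right derivative $r'_+\ge1$ on $[0,\ell)$, and*
$$J(r)^2\big((r'_+)^2-1\big)$$
*is nondecreasing on $[0,\ell)$.*

*Proof.* By (10), $f$ is the sum of a continuous convex function and a $C^2$ function. This gives the regularity statements. It also shows that $f'_+=J(r)r'_+$ is right-continuous and locally of bounded variation.

The one-sided derivatives of $f$ are positive. Hence, as measures on $(0,\ell)$,
$$d\big((f'_+)^2\big)=(f'_++f'_-)\,df'_+\ \ge\ 2f'J'(r)\,ds=d\big(J(r)^2\big).$$
So $(f'_+)^2-J(r)^2$ is nondecreasing on $(0,\ell)$. Right-continuity extends this to $0$. ∎

### The Hessian bound of a geodesic

Let $\eta:[0,\ell]\to X$ be a geodesic of either time orientation, and write $\ell(\eta)=\ell$. A *test* for $\eta$ is a pair $(\gamma,\varphi)$ such that:

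* $\gamma$ is a geodesic defined on a neighbourhood of $0$, with $\gamma(0)=\eta(0)$;
* $\varphi$ is $C^2$, $\varphi(0)=\ell$, and $|\eta(\ell)\gamma(t)|\le\varphi(t)$ near $0$.

The reverse triangle inequality gives $|\varphi'(0)|\ge1$. Let $\Lambda(\eta)\in[-\infty,\infty]$ be the infimum of the real $\lambda$ such that
$$\varphi''(0)+\lambda\big(\varphi'(0)^2-1\big)\ge0\quad\text{for all tests}.$$
This inequality then holds for every real $\lambda\ge\Lambda(\eta)$.

If $(\gamma,\varphi)$ is a test for $\eta$ and $0<s\le\ell$, then $(\gamma,\varphi-\ell+s)$ is a test for $\eta|_{[0,s]}$, again by the reverse triangle inequality. This is Calabi's trick, and it gives
$$\Lambda(\eta)\le\Lambda(\eta|_{[0,s]}).\tag{11}$$
Since (H) holds in charts,
$$\Lambda(\eta)\le\operatorname{ct}\ell(\eta)\quad\text{if $\eta$ lies in a chart}.\tag{12}$$

**Lemma 5.3.** *Let $\gamma$ be a geodesic with $0<|p\gamma(t)|<D_K$ for all $t$. Suppose that $r=|p\gamma(\cdot)|$ is not $J$-convex. Then there are geodesics $\eta$, from interior points of $\gamma$ to points arbitrarily close to $p$, with*
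$$\Lambda(\eta)>(J'/J)(\ell(\eta)).$$

*Proof.* By connectedness, $\gamma$ lies entirely in the future or entirely in the past of $p$. Let $\varphi$ violate (9) at $t_0$. Adding $(t-t_0)^4$ to $\varphi$, we may assume that $t_0$ is the unique maximum point of $r-\varphi$ on a compact interval $I$ around $t_0$.

As $p'\to p$, the functions $|p'\gamma(\cdot)|$ converge to $r$ uniformly on $I$. So all maximum points $t'$ of $|p'\gamma(\cdot)|-\varphi$ on $I$ tend to $t_0$. For $p'$ close to $p$, they are interior and satisfy
$$\varphi''(t')+\frac{J'}{J}\big(|p'\gamma(t')|\big)\big(\varphi'(t')^2-1\big)<0.$$
By (G) with $Z=\gamma(I)$, we can choose $p'$ so that a geodesic $\eta$ joins one such $\gamma(t')$ to $p'$. After shifting the parameter and adding a constant to $\varphi$, the pair $(\gamma,\varphi)$ is a test for $\eta$. ∎

The next proposition is the main step.

**Proposition 5.4.** *Every geodesic $\eta$ satisfies $\Lambda(\eta)\le\operatorname{ct}\ell(\eta)$.*

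*Proof.* Fix $0<\rho<L<D_K$. Let $\mathcal G$ be the set of $\rho$-tame geodesics of length less than $L$, of both time orientations. Every geodesic belongs to such a class, so it suffices to treat $\mathcal G$.

Choose $\kappa>0$ with $\operatorname{sn}s\ge\kappa s$ on $[0,L]$. Choose an integer $N\ge2$ with $\kappa^2N(N-1)\ge4$. Let $A$ be the least nonnegative number such that
$$\Lambda(\eta)\le\operatorname{ct}\ell(\eta)+AN\ell(\eta)^{N-1}\quad\text{for all }\eta\in\mathcal G.\tag{13}$$
By (11) and (12), $\Lambda(\eta)\le\operatorname{ct}(\min\{\ell(\eta),\rho\})$ on $\mathcal G$. Thus $A$ exists, and
$$A\le\frac{\operatorname{ct}\rho-\operatorname{ct}L}{N\rho^{N-1}}<\infty.$$
Put
$$J(s)=\operatorname{sn}(s)\,e^{As^N}.$$
Then (13) reads $\Lambda(\eta)\le(J'/J)(\ell(\eta))$. We show that (13) also holds with $A/2$ in place of $A$.

Take $\sigma:[0,\ell_0]\to X$ in $\mathcal G$. By symmetry assume it is past-directed. Let $0<\ell<\ell_0$, and let $(\gamma,\varphi)$ be a test for $\sigma|_{[0,\ell]}$. Orient $\gamma$ to the future, so that $c:=\varphi'(0)\ge1$. For small $t>0$ define
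$$r_t(s)=\tau(\sigma(s),\gamma(t)),\qquad 0\le s\le\ell.$$
By the reverse triangle inequality, $r_t(s)-s$ is nondecreasing in $s$. Also $r_t(0)=t$, so
$$s+t\le r_t(s)\le s+\varphi(t)-\ell.\tag{14}$$

*Step 1: $r_t$ is $J$-convex for all small $t>0$.*

Otherwise Lemma 5.3, applied along $\sigma$, gives future-directed geodesics $\eta_k$ from points $\sigma(s_k)$, with $0<s_k<\ell$, to points converging to $\sigma(0)$, such that
$$\Lambda(\eta_k)>(J'/J)(\ell(\eta_k)).$$
Pass to a subsequence with $s_k\to s_\infty\le\ell<\ell_0$. Lemma 4.1, applied to the reverse of $\sigma$, shows that $\eta_k$ is $\rho$-tame for large $k$. Moreover $\ell(\eta_k)\to s_\infty<L$. So $\eta_k\in\mathcal G$ for large $k$, contradicting (13).

*Step 2: estimates near $s=0$.*

Choose $\delta\in(0,\ell)$ and $t_0>0$ so that $\sigma([0,\delta])$ and $\gamma([-t_0,t_0])$ lie in one chart, and $\tau(\sigma(\delta),\gamma(t_0))<D_K$.

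Fix $s\in(0,\delta]$. The function $f(t)=\operatorname{md}\tau(\sigma(s),\gamma(t))$ satisfies $f''\ge1+Kf$ on some interval $[-\varepsilon_s,t_0]$. It is therefore semiconvex. It is touched from above at $0$ by $\operatorname{md}(\varphi-\ell+s)$, so it is differentiable at $0$ with $f'(0)=c\operatorname{sn}s$. By (O2),
$$\operatorname{md}r_t(s)\ge M(s,t,c)\qquad(0\le s\le\delta,\ 0<t\le t_0).$$

Equality holds at $s=0$, and $\partial_sM(0,t,c)=c\operatorname{sn}t$. Hence
$$(r_t)'_+(0)\ge c.\tag{15}$$
Taking $s=\delta$ and expanding in $t$ gives
$$r_t(\delta)\ge\delta+ct-\tfrac12(c^2-1)\operatorname{ct}(\delta)\,t^2+o(t^2).\tag{16}$$

*Step 3: propagation along $\sigma$.*

By Step 1, Lemma 5.2 and (15),
$$J(r_t(s))^2\big((r_t)'_+(s)^2-1\big)\ge J(t)^2(c^2-1)\qquad(0\le s<\ell).$$
As $t\to0$, we have $J(t)/t\to1$, and $r_t(s)\to s$ uniformly by (14). Therefore
$$(r_t)'_+(s)\ge1+\frac{(c^2-1)t^2}{2J(s)^2}+o(t^2)$$
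uniformly for $s\in[\delta,\ell)$. Integrating and adding (16) gives
$$\varphi(t)\ge r_t(\ell)\ge\ell+ct-\frac{c^2-1}{2}\Big(\operatorname{ct}\delta-\int_\delta^\ell J^{-2}\Big)t^2+o(t^2).$$

Now $\operatorname{ct}\delta=\operatorname{ct}\ell+\int_\delta^\ell\operatorname{sn}^{-2}$. So the expression in large brackets equals
$$\operatorname{ct}\ell+\int_\delta^\ell\frac{1-e^{-2As^N}}{\operatorname{sn}^2s}\,ds\ \le\ \operatorname{ct}\ell+\frac{2A\ell^{N-1}}{\kappa^2(N-1)}\ \le\ \operatorname{ct}\ell+\frac A2N\ell^{N-1}.$$
Comparing second-order terms in $t$, we obtain
$$\varphi''(0)+\Big(\operatorname{ct}\ell+\frac A2N\ell^{N-1}\Big)(c^2-1)\ge0.$$

The test was arbitrary. By (11),
$$\Lambda(\sigma)\le\Lambda(\sigma|_{[0,\ell]})\le\operatorname{ct}\ell+\frac A2N\ell^{N-1}.$$
Letting $\ell\uparrow\ell_0$ proves (13) with $A/2$. By minimality, $A=0$. ∎

**Proof of Theorem 5.1.** Proposition 5.4 and Lemma 5.3, with $J=\operatorname{sn}$, show that $X$ satisfies (H). Property (G) for one-point sets $Z$ is the density hypothesis of Proposition 3.4. That proposition finishes the proof. ∎

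**Proof of Theorem A.** Each of (2) and (3) includes (1) by definition. Assume (1). By regularity, any two points with $0<\tau<D_K$ are joined by a geodesic, so (G) holds. By Lemma 3.1, $X$ is covered by open sets with (S).

Theorem 5.1 shows that $X$ is a four-point comparison neighbourhood. Lemma 3.1 then gives (S) on all of $X$, and Lemma 3.2 gives (2) and (3). ∎

## 6. Order complete spaces

A Lorentzian length space satisfies (I) by definition. It satisfies (N) because $I^\pm(x)\ne\emptyset$ by localisability, and timelike related points are joined by timelike curves.

Assume now that $X$ is strongly causal and order complete, satisfies (C), (I) and (N), and is covered by four-point comparison neighbourhoods. By Lemma 3.1 and Theorem 5.1, Theorem B follows once we prove (G).

In this section a *chart* is an open convex subset $V$ of a four-point comparison neighbourhood with $\sup_{V\times V}\tau<D_K$. These sets form a basis. Recall that the length $L(\zeta)$ of a causal curve is at most the sum of the time separations along any partition.

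The main difficulty is that almost maximising curves might leave a chart in almost null directions. The first two lemmas control this.

Let $y\ll x\ll w$ lie in a chart $V$. Put $b=\tau(y,x)$, $a=\tau(x,w)$ and $\theta=\tilde\angle_x(y,w)$. For $z\ge x$ with $\tau(y,z)<D_K$, define
$$s(z)=\tau(x,z),\qquad E(z)=\frac{\operatorname{md}\tau(y,z)-\operatorname{md}(b+s(z))}{\operatorname{sn}b}\ge0,$$
$$\Phi(z)=\operatorname{md}(a-s(z))-\operatorname{sn}(a)\Big[(e^\theta-1)\operatorname{sn}s(z)+e^\theta E(z)\Big].$$

**Lemma 6.1.** *Let $\zeta$ be a causal curve from $x$ to a point $z_1$ with $\tau(y,z_1)<D_K$. If $\Phi\ge\mu>0$ along $\zeta$, then $z_1\ll w$ and $\operatorname{md}\tau(z_1,w)\ge\mu$.*

*Proof.* We first show that
$$\operatorname{md}\tau(z,w)\ge\Phi(z)\quad\text{whenever }x\le z\ll w.\tag{17}$$
Such a point $z$ lies in $V$, since $y\ll z\ll w$.

If $x\ll z$, put $\theta'=\tilde\angle_x(y,z)$. By (1), $(\cosh\theta'-1)\operatorname{sn}s(z)=E(z)$. So (17) follows from (2) and the inequality $\cosh(\theta+\theta')\le e^\theta\cosh\theta'$. In general, use (N) to choose $x_n\ll x$ with $x_n\to x$, apply this case with $x_n$ in place of $x$, and pass to the limit.

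The set of parameters at which $\zeta$ lies in $I^-(w)$ is open and contains the initial one. By (17) and (C) it is closed. So it is the whole interval, and (17) applies to $z_1$. ∎

**Lemma 6.2.** *Let $y_j\ll x_j\ll z_j$ satisfy $\tau(y_j,z_j)\le B\,\tau(y_j,x_j)$ for a constant $B$.*

1. *Suppose $y_j\ll x_j\ll w$ lie in a fixed chart, $\inf_j\tau(x_j,w)>0$, and $\tau(y_j,w)-\tau(x_j,w)\to0$. Then $z_j\ll w$ for large $j$.*
2. *If $y_j\to p$ and $x_j\to p$, then $z_j\to p$.*

*Proof.* For part 1, use the notation above with an index $j$. We have $b_j\le\tau(y_j,w)-a_j\to0$, and the $a_j$ stay in a compact subset of $(0,D_K)$. By (1),
$$(\cosh\theta_j-1)\operatorname{sn}a_j\operatorname{sn}b_j=\operatorname{md}\tau(y_j,w)-\operatorname{md}(a_j+b_j)\to0.$$
Hence $e^{\theta_j}b_j\to0$.

For large $j$, (I) gives a causal curve from $x_j$ to $z_j$. Along it, $s\le Bb_j$ and $E\le\operatorname{md}(Bb_j)/\operatorname{sn}b_j=O(b_j)$. So $\Phi=\operatorname{md}a_j+o(1)$ uniformly along the curve, and Lemma 6.1 applies.

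For part 2, let $V$ be any chart containing $p$. By (N), choose $w\in V$ with $p\ll w$. Part 1 and convexity give $z_j\in V$ for large $j$. ∎

Let $0<\tau(p,q)<D_K$. Say that $p$ is *straight towards $q$* if there are $y_j\ll p$ with $y_j\to p$ and
$$\frac{\tau(y_j,q)-\tau(p,q)}{\tau(y_j,p)}\to1.$$
The quotient is always at least $1$.

**Lemma 6.3.** *If $p$ is straight towards $q$, then a geodesic joins $p$ to $q$.*

*Proof.* Put $\ell=\tau(p,q)$ and $b_j=\tau(y_j,p)$. Fix a chart $V\ni p$.

*Step 1: there is $\delta\in(0,\ell)$ such that every $z\gg p$ with $\tau(z,q)\ge\ell-\delta$ lies in $V$.*

Otherwise there are $z_j\notin V$ with $z_j\gg p$ and $\tau(z_j,q)\ge\ell-b_j$. For large $j$,
$$\tau(y_j,z_j)\le\tau(y_j,q)-\tau(z_j,q)\le3b_j.$$
Lemma 6.2 gives $z_j\to p$, a contradiction.

For $0<s<\ell$, call $(z_k)$ an *$s$-sequence* if $\tau(p,z_k)\to s$ and $\tau(z_k,q)\to\ell-s$. Such sequences exist by (I) and the intermediate value theorem.

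*Step 2: if $0<s<t<\delta$, $(z_k)$ is an $s$-sequence and $(w_k)$ is a $t$-sequence, then*
$$\liminf_k\tau(z_k,w_k)\ge t-s.\tag{18}$$

By Step 1, $w_k\in V$ for large $k$. Choose causal curves $\zeta_k$ from $p$ to $z_k$ with $L(\zeta_k)\to s$. There are $\varepsilon_k\to0$ such that
$$\tau(p,z)+\tau(z,q)\ge\ell-\varepsilon_k\quad\text{for all }z\in\zeta_k\cup\{w_k\}.$$
Choose $j=j(k)\to\infty$ so slowly that $\varepsilon_k/b_j\to0$. Uniformly for these $z$,
$$\tau(y_j,z)\le\tau(y_j,q)-\tau(z,q)\le b_j+\tau(p,z)+o(b_j).$$
For the triple $(y,x,w)=(y_j,p,w_k)$, this shows that $\theta\to0$ and that $E\to0$ uniformly on $\zeta_k$. Hence $\Phi\ge\operatorname{md}(t-s)-o(1)$ on $\zeta_k$. Lemma 6.1 gives (18).

*Step 3: an initial segment.*

For each $s\in(0,\delta)$ fix an $s$-sequence $z_k(s)$. Applying (18) to subsequences shows that, for $s<t$, we have $z_k(s)\ll z_m(t)$ whenever $k$ and $m$ are both large.

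Given $s$, choose $s_n$ strictly increasing to $s$. Then choose $k_n$ so large that the points $z_{k_n}(s_n)$ form a $\ll$-increasing $s$-sequence in $I^-(q)$. By order completeness it converges to a point $\sigma(s)$. By (C), $\tau(p,\sigma(s))=s$ and $\tau(\sigma(s),q)=\ell-s$.

Put $\sigma(0)=p$. Applying (18) to constant sequences, and using the reverse triangle inequality, gives
$$\tau(\sigma(s),\sigma(t))=t-s,\qquad\tau(\sigma(s),q)=\ell-s\tag{19}$$
for $0\le s<t<\delta$.

*Step 4: continuation.*

By Zorn's lemma, extend $\sigma$ to a maximal map $[0,s_*)\to X$ satisfying (19), where $s_*\le\ell$. Suppose $s_*<\ell$. For $s_n\uparrow s_*$, order completeness gives a limit $p'=\lim\sigma(s_n)$. By (C),
$$\tau(\sigma(s),p')=s_*-s,\qquad\tau(p',q)=\ell-s_*.$$
So $p'$ is straight towards $q$, and Steps 1–3 give an initial segment from $p'$.

The concatenation still satisfies (19). The lower bound on $\tau(\sigma(s),\sigma(t))$ comes from passing through $p'$, and the upper bound from the separations to $q$. This contradicts maximality. Thus $s_*=\ell$, and we put $\sigma(\ell)=q$.

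*Step 5: continuity.*

Let $s\in(0,\ell]$. The points $x_n=\sigma(s-2^{-n}s)$ converge by order completeness. Apply part 2 of Lemma 6.2 to $x_{n-1}\ll x_n\ll\sigma(s)$, with $B=2$. It shows that the limit is $\sigma(s)$. Since open convex sets form a basis, $\sigma$ is left-continuous at $s$. Right-continuity follows by time reversal. ∎

**Lemma 6.4.** *$X$ satisfies (G).*

*Proof.* Let $Z,\varphi,\Omega$ be as in (G). The function
$$F(p)=\max_{q\in Z}\big(\tau(p,q)-\varphi(q)\big)$$
is continuous on $\Omega$ and decreasing along $\ll$. If $q$ attains the maximum for $p$, then
$$\tau(y,q)-\tau(p,q)\le F(y)-F(p)\quad\text{for all }y\in\Omega.\tag{20}$$

Let $G_n$ be the set of $p\in\Omega$ for which some $y\in\Omega$ satisfies
$$y\ll p,\qquad d(y,p)<1/n,\qquad F(y)-F(p)<(1+1/n)\,\tau(y,p).$$
Each $G_n$ is open. By (20), a point of $\bigcap_nG_n$ is straight towards each of its maximum points. In view of Lemma 6.3, it suffices to show that $\bigcap_nG_n$ is dense in $\Omega$.

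*Each $G_n$ is dense.* Let $V\subset\Omega$ be a nonempty chart of diameter less than $1/n$. By (N), choose $y\ll w$ in $V$, and put $a=\tau(y,w)$.

For an integer $j\ge1$ put $h=a/(2j)$. Take a causal curve from $y$ to $w$ of length at least $a-h/2$. On it choose points $u_0=y,u_1,\dots,u_j$ with $\tau(u_i,w)=a-ih$. Since $\tau(y,u_i)\le ih$, the bound on the length gives
$$h/2\le\tau(u_i,u_{i+1})\le h.$$
In particular all $u_i$ lie in $V$. For some $i<j$,
$$F(u_i)-F(u_{i+1})\le\frac{F(y)-F(w)}j\le B\,\tau(u_i,u_{i+1}),\qquad B:=\frac{4(F(y)-F(w))}a.$$
Put $y_j=u_i$, $x_j=u_{i+1}$ and $b_j=\tau(y_j,x_j)$.

Let $q_j\in Z$ attain the maximum for $x_j$. Then $\tau(x_j,q_j)>a/2\ge b_j$. Take a causal curve from $x_j$ to $q_j$ of length greater than $\tau(x_j,q_j)-b_j/n$. On it choose $z_j$ with $\tau(x_j,z_j)=b_j$. Then
$$\tau(z_j,q_j)>\tau(x_j,q_j)-(1+1/n)b_j.\tag{21}$$
By (20) and (21),
$$\tau(y_j,z_j)\le\tau(y_j,q_j)-\tau(z_j,q_j)\le(B+2)b_j.$$

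We have $\tau(x_j,w)\ge a/2$ and $\tau(y_j,w)-\tau(x_j,w)=h\to0$. So Lemma 6.2 gives $z_j\ll w$ for large $j$, and hence $z_j\in V$. By (21),
$$F(x_j)-F(z_j)<(1+1/n)\,\tau(x_j,z_j).$$
Thus $z_j\in G_n\cap V$.

*The intersection is dense.* By (N) and strong causality, every nonempty open set contains a nonempty timelike diamond together with its two vertices. Let $W\subset\Omega$ be nonempty and open. Inductively choose
$$v_1\ll v_2\ll\cdots\ll w_2\ll w_1\quad\text{with}\quad I(v_n,w_n)\subset W\cap G_n.$$
By order completeness, $v_n$ converges to a point $p$. For $m>n$ we have $\tau(v_n,v_m)\ge\tau(v_n,v_{n+1})$ and $\tau(v_m,w_n)\ge\tau(w_{n+1},w_n)$. By (C), $v_n\ll p\ll w_n$ for every $n$. Hence $p\in W\cap\bigcap_nG_n$. ∎

This completes the proof of Theorem B.

## 7. Examples and a consequence

**The hypotheses do not imply compactness.** For a metric length space $Y$, let $X=\mathbb R\times Y$. Put $(t,y)\le(t',y')$ when $t'-t\ge d_Y(y,y')$, and in that case put
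$$\tau\big((t,y),(t',y')\big)=\sqrt{(t'-t)^2-d_Y(y,y')^2}.$$
This space is strongly causal and regular, and satisfies (C), (I) and (N). It satisfies (R) if $Y$ is geodesic, and it is order complete if $Y$ is complete. Its causal diamonds are all compact only if $Y$ is proper.

Taking $Y$ to be an open Euclidean ball gives a space covered by Theorem A that is neither globally hyperbolic nor order complete. Taking $Y$ to be an infinite-dimensional Hilbert space gives a space covered by both theorems that is nowhere locally compact.

**Realisers and completeness cannot both be dropped.** Let $Y$ be the double cover of the punctured Euclidean plane, with polar coordinates $(r,\omega)$, where $\omega\in\mathbb R/4\pi\mathbb Z$. Then $\mathbb R\times Y$ is flat, so it satisfies four-point comparison locally with $K=0$.

Points of $Y$ whose angles are at least $\pi$ apart have distance equal to the sum of their radii. In coordinates $(t;r,\omega)$ take
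$$y=(-4;2,0),\quad x=(-2;1,0),\quad z_1=(2;1,\pi),\quad z_2=(8;4,2\pi).$$
Then $\theta_1=\theta_2=0$, $a_1=2\sqrt3$ and $a_2=5\sqrt3$. Inequality (2) would require $\tau(z_1,z_2)\ge\sqrt{27}$, but $\tau(z_1,z_2)=\sqrt{11}$.

**Bonnet–Myers.** In [BHNR, §4.3] it is noted that their local Bonnet–Myers theorem needs stronger side assumptions than the version for global bounds. Theorem A removes this difference.

**Corollary.** *Let $K<0$. Let $X$ be a strongly causal, locally causally closed, regular, geodesic Lorentzian pre-length space satisfying (C). Suppose that $X$ has curvature locally bounded below by $K$ in any of the three senses. Suppose also that for all $x\ll z$ there is a non-degenerate timelike triangle $\Delta(x,y,z)$. Then every finite value of $\tau$ is at most $\pi/\sqrt{-K}$.*

*Proof.* With a global bound in the sense of triangle comparison in place of the local bound and (C), this is [BNR, Theorem 4.11]. Theorem A supplies the global bound. ∎
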